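# An elementary proof that twisted cscK metrics imply uniform twisted K-stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dervan proved that a twisted constant scalar curvature Kähler (cscK) metric implies twisted K-semistability when the twisting form is semipositive, and uniform twisted K-stability when it is positive. We give a short proof that uses no Bergman kernel expansion, no estimates for $\bar\partial$, and no weak geodesics. Its ingredients are a mean value inequality for 1-jets of holomorphic sections, a dimension count, and Stokes' theorem.

## 1. Introduction

### The theorem

Let $X$ be a connected complex projective manifold of dimension $n$, with line bundles $L$ and $T$. Fix a Hermitian metric on $L$ whose curvature $\omega\in c_1(L)$ is a Kähler form. Our conventions are
$$dd^c=\tfrac{i}{2\pi}\partial\bar\partial,\qquad dV=\frac{\omega^n}{n!},\qquad (\Lambda\theta)\,\omega^n=n\,\theta\wedge\omega^{n-1},\qquad S=\Lambda\operatorname{Ric}\omega,$$
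with $\operatorname{Ric}\omega\in c_1(X)$.

A *test configuration* $(\mathcal X,\mathcal L)$ is a flat, proper, $\mathbb C^*$-equivariant family over $\mathbb C$, with a relatively ample equivariant line bundle, whose fibre over $1$ is $(X,L)$. It need not be normal. For large $k$, write the dimension and total weight of $H^0(\mathcal X_0,\mathcal L^k)$ as
$$N_k=a_0k^n+a_1k^{n-1}+\cdots,\qquad w(k)=b_0k^{n+1}+b_1k^n+\cdots .$$

If $H$ is very ample, the closure of the orbit of a general $D\in|H|$ is a test configuration $\mathcal D$ for $D$. Let $\hat a_0,\hat b_0$ be the leading coefficients of its dimension and weight polynomials, and put $J(H)=\hat b_0-\hat a_0b_0/a_0$. We show in §3 that $J$ extends linearly to all real $(1,1)$-classes. The twisted Donaldson–Futaki invariant and the minimum norm of [De] are
$$\operatorname{DF}_T=\frac{a_1b_0}{a_0}-b_1+J(T),\qquad \|\mathcal X\|_m=J(L).$$
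The twisted test configurations of [De] also carry an extension of $T$ to $\mathcal X$. It does not enter these invariants, and we do not need it.

**Theorem** (Dervan [De, Theorem 1.1]). *Let $\frac12\alpha\in c_1(T)$ be a smooth closed real $(1,1)$-form such that $S-\Lambda\alpha$ is constant. If $\alpha\ge2\epsilon\omega$ with $\epsilon\ge0$, then every test configuration satisfies*
$$\operatorname{DF}_T\ \ge\ \epsilon\,\|\mathcal X\|_m .$$
*In particular:*

1. *if $\alpha$ is positive, then $(X,L,T)$ is uniformly twisted K-stable with respect to the minimum norm;*
2. *if $\alpha$ is semipositive, then $(X,L,T)$ is twisted K-semistable.*

For a test configuration with general fibre $(X,L^r)$, apply the theorem to $r\omega$ and $\epsilon/r$. After the usual normalisation of $\operatorname{DF}_T$ by $r^n$ and of the norm by $r^{n+1}$, this gives the same inequality with the same $\epsilon$. So all exponents, and $\mathbb Q$-line bundles, are covered. The appendix treats two variant formulations that also appear in [De].

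### Previous proofs

Stoppa [St] obtained the slope semistability obstruction to twisted cscK metrics. I know of two routes to the full theorem.

* **Bergman kernels.** Donaldson [Do] treated $\alpha=0$. Dervan [De] adapted his argument, using work of Lejmi–Székelyhidi [LS]. This route rests on the $C^2$ asymptotic expansion of the Bergman kernel [Ti, Ze, Lu, MM], whose proofs need global estimates for $\bar\partial$ or microlocal analysis. It then passes to limit cycles and evaluates integrals on them by equivariant Riemann–Roch. In [De] this requires comparing the embeddings given by $L^k$ and $L^k\otimes T^{-1}$.
* **The Mabuchi functional.** Berman–Berndtsson [BB] proved convexity along weak geodesics, which bounds the twisted Mabuchi functional below. A formula for its slope at infinity [BHJ2, DR, SD] then gives the theorem; see [DR, Corollary 6.9]. This route rests on the regularity theory of the homogeneous Monge–Ampère equation and on plurisubharmonic variation of Bergman kernels. The stronger untwisted results of [BDL] and the recent Yau–Tian–Donaldson correspondences [DZ, Tr] belong to the same variational theory.

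### What is new

The statement is Dervan's. The contribution is a proof that needs neither body of analysis. To my knowledge it is new even when $\alpha=0$. It rests on two observations.

1. Once the weights are made nonnegative, one-sided estimates suffice. We need an upper bound for the Bergman function, and a lower bound for the Fubini–Study form up to an error that is small in $L^1$.
2. Both follow from one local inequality. That inequality bounds from above all eigenvalues of the Gram matrix of 1-jets of sections. Riemann–Roch shows that the trace almost attains the resulting bound on average, so the smallest eigenvalue does too.

Thus no peak section is constructed and no differential equation is solved. Limit cycles, equivariant Riemann–Roch, the second embedding and the Calabi functional are also not needed.

Several ideas are borrowed.

* Comparing weights with integrals in a projective embedding is Donaldson's strategy. Lemma 3 is a form of the convexity used in [Do, LS].
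* Subtracting a multiple of $\omega$ from $\alpha$ comes from [De, LS].
* Combining a local upper bound with a dimension count is familiar at leading order from Berndtsson [Bn] and Berman [Bm].
* Gaussian moments in normal coordinates appear in [Ti, Lu].
* The filtration and intersection formulas of §3 are standard [WN, BHJ1, DK].

All of these steps are proved below. We quote only textbook facts: basic properties of ample bundles and intersection numbers, the two leading terms of Riemann–Roch, and the computation of intersection numbers by curvature integrals.

## 2. Two estimates for sections of $L^k$

Throughout, $k$ is large. Give $H_k=H^0(X,L^k)$ the norm $\|s\|^2=k^n\int_X|s|^2\,dV$, and set
$$B_k=1+\frac{S}{2k}+k^{-5/4}.$$
If $e$ is a local frame of $L$ with $|e|^2=e^{-\phi}$, then $\omega=dd^c\phi$. We measure the Chern derivative $\nabla s$ using the Hermitian matrix $(\phi_{j\bar l})$.

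**Lemma 1.** *For all large $k$, all $x\in X$ and all $s\in H_k$,*
$$|s(x)|^2+k^{-1}|\nabla s(x)|^2\le B_k(x)\,\|s\|^2 .$$

*Proof.* Choose a frame and coordinates centred at $x$ in which
$$\phi=|z|^2+P(z)+O(|z|^5),$$
where $P$ is a real polynomial of bidegree $(2,2)$. This is the usual normal form. To obtain it, absorb the purely holomorphic and antiholomorphic Taylor terms of degree at most $4$ into the frame, and normalise the quadratic term. Then write the terms of bidegrees $(2,1)$ and $(3,1)$ as $\sum\bar z_jq_j(z)$, and take $z_j+q_j(z)$ as new coordinates. By compactness, the size of the chart and all error terms are uniform in $x$.

Let $\Delta=\sum\partial_j\bar\partial_j$. Then $\det(\phi_{j\bar l})=1+\Delta P+O(|z|^3)$, so $S(x)=-\Delta^2P$. Put $\zeta=\sqrt k\,z$, and let $d\gamma$ be the Gaussian probability measure with density $\pi^{-n}e^{-|\zeta|^2}$. On the ball $U=\{|\zeta|\le\log k\}$, Taylor expansion gives
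$$e^{-k\phi}k^n\,dV=\bigl(1+o(k^{-5/4})\bigr)\Bigl(1+\frac{Q(\zeta)}k\Bigr)d\gamma,\qquad Q=\Delta P-P. \tag{1}$$

Write $\langle u\rangle=\int_{\mathbb C^n}u\,d\gamma$. For a polynomial $u$, integration by parts gives $\langle\zeta_ju\rangle=\langle\bar\partial_ju\rangle$ and $\langle\bar\zeta_ju\rangle=\langle\partial_ju\rangle$. By Euler's identity, $\langle\Delta u\rangle=r\langle u\rangle$ when $u$ has bidegree $(r,r)$. Hence
$$\langle Q\rangle=\tfrac12\Delta^2P=-\tfrac12S(x),\qquad\langle\zeta_jQ\rangle=0,\qquad\langle\zeta_j\bar\zeta_lQ\rangle=\delta_{jl}\langle Q\rangle. \tag{2}$$
The second identity holds by circle invariance. In the third, the difference of the two sides is $\langle\partial_l\bar\partial_jQ\rangle=\langle\Delta u-u\rangle$ with $u=\partial_l\bar\partial_jP$. This vanishes because $u$ has bidegree $(1,1)$.

Now write $s=f(\zeta)e^k$, and let $\ell=c_0+\sum c_j\zeta_j$ be the affine part of $f$. The left side of the lemma is $|c|^2=\sum_{j=0}^n|c_j|^2$. On $U$ the measure $(1+Q/k)\,d\gamma$ is positive and circle invariant, so $\ell$ is orthogonal to $f-\ell$. Therefore
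$$\int_U|f|^2\Bigl(1+\frac Qk\Bigr)d\gamma\ \ge\ \int_U|\ell|^2\Bigl(1+\frac Qk\Bigr)d\gamma=\Bigl(1-\frac{S(x)}{2k}+O(k^{-2})\Bigr)|c|^2 .$$
Here we used (2), and the fact that the Gaussian tails outside $U$ decay faster than any power of $k$. Together with (1), this proves the lemma. ∎

For an orthonormal basis $(s_i)$ of $H_k$, define
$$\rho_k=\sum_i|s_i|^2,\qquad \omega_k=\omega+k^{-1}dd^c\log\rho_k .$$
Both are independent of the basis, and $\rho_k>0$ because $L^k$ is globally generated.

**Lemma 2.** *There are continuous functions $\delta_k:X\to[0,1]$ such that*
$$\rho_k\le B_k,\qquad\omega_k\ge(1-\delta_k)\,\omega,\qquad\int_X\delta_k\,dV=O(k^{-5/4}).$$

*Proof.* At $x$, write $s_i=f_i(\zeta)e^k$ as above, and consider the vectors
$$v_0=\bigl(f_i(0)\bigr)_i,\qquad v_j=\Bigl(\frac{\partial f_i}{\partial\zeta_j}(0)\Bigr)_i\quad(1\le j\le n).$$
They are the rows of the matrix of the map $s\mapsto(s(x),k^{-1/2}\nabla s(x))$ in orthonormal bases. By Lemma 1, their Gram matrix $G$ has all its eigenvalues in $[0,B_k]$. In particular $\rho_k=|v_0|^2\le B_k$.

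Define $\delta_k$ by writing the smallest eigenvalue of $G$ as $(1-\delta_k)B_k$. In the coordinates $\zeta$, the Hermitian form of $k\omega$ at $x$ is $|\xi|^2$. That of $k\omega_k=dd^c\log\sum|f_i|^2$ is
$$\frac1{|v_0|^2}\,\min_{\xi_0\in\mathbb C}\Bigl|\xi_0v_0+\sum_{j=1}^n\xi_jv_j\Bigr|^2\ \ge\ \frac{(1-\delta_k)B_k}{\rho_k}\,|\xi|^2\ \ge\ (1-\delta_k)|\xi|^2 .$$
This proves the second assertion.

For the third, differentiate $|s|^2=|f|^2e^{-k\phi}$ at the centre of normal coordinates. This gives $\Lambda dd^c|s|^2=|\nabla s|^2-nk|s|^2$, so $\int|\nabla s|^2dV=nk\int|s|^2dV$. Consequently
$$\int_X\operatorname{tr}G\,dV=\sum_i\int_X\bigl(|s_i|^2+k^{-1}|\nabla s_i|^2\bigr)dV=(n+1)k^{-n}\dim H_k .$$
Every eigenvalue of $G$ is at most $B_k$, so $\delta_kB_k\le(n+1)B_k-\operatorname{tr}G$. Riemann–Roch gives
$$k^{-n}\dim H_k=\int_X\Bigl(1+\frac S{2k}\Bigr)dV+O(k^{-2}). \tag{3}$$
Hence
$$\int_X\delta_kB_k\,dV\le(n+1)\Bigl(\int_XB_k\,dV-k^{-n}\dim H_k\Bigr)=O(k^{-5/4}).$$
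Since $B_k\to1$ uniformly, the lemma follows. ∎

## 3. Test configurations

Fix a test configuration. By flatness $N_k=\dim H_k$, so (3) gives $a_0=\int dV$ and $a_1=\frac12\int S\,dV$.

**Nonnegative weights.** The section ring of $\mathcal X_0$ is finitely generated, so the weights $\lambda_i$ on $H^0(\mathcal X_0,\mathcal L^k)$ are $O(k)$. Twisting the linearisation by a character adds $\nu k$ to each weight, for an integer $\nu$ of our choice. It adds $\nu(a_0,a_1,\hat a_0)$ to $(b_0,b_1,\hat b_0)$, and so changes neither $\operatorname{DF}_T$ nor $\|\mathcal X\|_m$. We may therefore assume that
$$0\le\lambda_i\le Ak, \tag{4}$$
with $A$ independent of $k$.

**An adapted basis.** Let $t$ be the coordinate on the base. The action identifies the family over $t\ne0$ with $(X,L)\times\mathbb C^*$. Thus $H^0(\mathcal X,\mathcal L^k)$ is a finitely generated graded $\mathbb C[t]$-submodule of $H_k[t,t^{-1}]$. It has the form $\bigoplus_\lambda t^{-\lambda}F^\lambda$, where $F^\bullet$ is a finite decreasing filtration of $H_k$.

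By Gram–Schmidt, choose an orthonormal basis $(s_i)$ of $H_k$ adapted to this filtration. The sections
$$\sigma_i=t^{-\lambda_i}s_i,\qquad\lambda_i=\max\{\lambda:s_i\in F^\lambda\},$$
form a $\mathbb C[t]$-basis of $H^0(\mathcal X,\mathcal L^k)$. For large $k$ they generate $\mathcal L^k$, and they restrict to a basis of $H^0(\mathcal X_0,\mathcal L^k)$ with weights $\lambda_i$.

**Intersection numbers.** Glue in the trivial family at $t=\infty$ to obtain $(\bar{\mathcal X},\bar{\mathcal L})$ over $\mathbb P^1$. By flatness, $\bar{\mathcal X}$ is reduced and irreducible. The basis above identifies the direct image of $\bar{\mathcal L}^k$ with $\bigoplus\mathcal O_{\mathbb P^1}(\lambda_i)$, and the higher direct images vanish. So $\chi(\bar{\mathcal X},\bar{\mathcal L}^k)=w(k)+N_k$, and
$$b_0=\frac{\bar{\mathcal L}^{n+1}}{(n+1)!}. \tag{5}$$

Let $Y$ be the normalised graph of the rational projection $\bar{\mathcal X}\dashrightarrow X$, with morphisms $q:Y\to\bar{\mathcal X}$ and $p:Y\to X$. We also write $\bar{\mathcal L}$ for $q^*\bar{\mathcal L}$. For a closed real $(1,1)$-form $\theta$ on $X$, set
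$$\hat a(\theta)=\int_X\Lambda\theta\,dV,\qquad\hat b(\theta)=\frac{\bar{\mathcal L}^n\cdot p^*[\theta]}{n!},\qquad J(\theta)=\hat b(\theta)-\frac{\hat a(\theta)\,b_0}{a_0}. \tag{6}$$
These are linear functions of the class $[\theta]$.

This agrees with the definition of $J$ in §1. Indeed, let $H$ be very ample. A general $D\in|H|$ contains none of the finitely many sets $p(E)$, where $E$ is a component of the central fibre $Y_0$. Then $p^*D$ has no component in $Y_0$, so $q_*p^*D=\bar{\mathcal D}$. Formula (5) for $\mathcal D$ and the projection formula give $\hat b_0=\hat b(H)$. Also $\hat a_0=L^{n-1}\cdot H/(n-1)!=\hat a(H)$.

**The weight function.** Define
$$h_k=\frac{\sum_i\lambda_i|s_i|^2}{k\,\rho_k}.$$
By (4) and orthonormality,
$$0\le h_k\le A,\qquad\int_Xh_k\rho_k\,dV=\frac{w(k)}{k^{n+1}}. \tag{7}$$

**Lemma 3.** *If $\theta$ is a closed semipositive $(1,1)$-form, then*
$$\int_Xh_k\frac{\omega_k^n}{n!}\le b_0,\qquad\int_Xh_k\frac{\omega_k^{n-1}\wedge\theta}{(n-1)!}\le\hat b(\theta).$$

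*Proof.* Let $(m,\beta)$ be either $(n,1)$ or $(n-1,\theta)$. Put $\tau=-\log|t|^2$. Choose a smooth function $\kappa(\tau)$ that equals $\tau$ for $\tau\ge0$ and is constant for $\tau\le-1$. On $X\times\mathbb C^*$ set
$$\Phi=\frac1k\log\sum_ie^{\lambda_i\kappa(\tau)}|s_i|^2,\qquad\Omega=\omega+dd^c\Phi .$$
Then $k\Omega$ is the curvature of the metric $|\cdot|^2e^{-k\Phi}$ on $L^k$.

Near $t=\infty$ this metric is independent of $t$. For $\tau\ge0$ it is the pullback of the Fubini–Study metric by the morphism $[\sigma_i]:\mathcal X\to\mathbb P^{N_k-1}$. It therefore extends to a smooth metric on $\bar{\mathcal L}^k$, and $\Omega\ge0$ where $\tau\ge0$. Computing the intersection number on $Y$ as a curvature integral over a dense Zariski open set gives
$$\bar{\mathcal L}^{m+1}\cdot p^*[\beta]=\int_{X\times\mathbb C^*}\Omega^{m+1}\wedge\beta\ \ge\ \int_{\{\tau\le0\}}\Omega^{m+1}\wedge\beta. \tag{8}$$

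We evaluate the last integral. Write $\dot\Phi=\partial\Phi/\partial\tau$ and $\eta=d^c\tau=-d\arg t/2\pi$. Then
$$\Omega=\psi+d\dot\Phi\wedge\eta,$$
where $\psi=\omega+d(d^c_X\Phi)$ is a closed form on $X\times\mathbb R_\tau$. For dimension reasons $\psi^{m+1}\wedge\beta=0$. Hence
$$\Omega^{m+1}\wedge\beta=(m+1)\,d\bigl(\dot\Phi\,\psi^m\wedge\beta\bigr)\wedge\eta .$$
For $\tau\le-1$ we have $\dot\Phi=0$. On $X\times\{\tau=0\}$ we have $\dot\Phi=h_k$, and $\psi$ restricts to $\omega_k$. Integrating over the circle and applying Stokes' theorem, the right side of (8) equals
$$(m+1)\int_Xh_k\,\omega_k^m\wedge\beta .$$
Divide by $(m+1)!$ and use (5) and (6). ∎

## 4. Proof of the theorem

Put $\theta=\frac12\alpha-\epsilon\omega\ge0$. Since $\Lambda\omega=n$, the twisted cscK equation says that
$$\tfrac12S=c+\Lambda\theta$$
for a constant $c$. Integration gives $c=(a_1-\hat a(\theta))/a_0$.

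For $(m,\beta)=(n,1)$ or $(n-1,\theta)$, Lemma 2 gives
$$\omega_k^m\wedge\beta\ \ge\ (1-\delta_k)^m\,\omega^m\wedge\beta\ \ge\ (1-m\delta_k)\,\omega^m\wedge\beta .$$
Since $0\le h_k\le A$ and $\int\delta_k\,dV=O(k^{-5/4})$, Lemma 3 yields
$$\int_Xh_k\,dV\le b_0+O(k^{-5/4}),\qquad\int_Xh_k\,\Lambda\theta\,dV\le\hat b(\theta)+O(k^{-5/4}).$$
Now use (7) and $\rho_k\le B_k$, noting that $1+c/k>0$ for large $k$:
$$\begin{aligned}
b_0+\frac{b_1}k+O(k^{-2})&=\int_Xh_k\rho_k\,dV\\
&\le\int_Xh_k\Bigl(1+\frac ck+\frac{\Lambda\theta}k+k^{-5/4}\Bigr)dV\\
&\le b_0+\frac{c\,b_0+\hat b(\theta)}k+O(k^{-5/4}).
\end{aligned}$$
Subtract $b_0$, multiply by $k$, and let $k\to\infty$. We obtain
$$0\le c\,b_0+\hat b(\theta)-b_1=\frac{a_1b_0}{a_0}-b_1+J(\theta)=\operatorname{DF}_T-\epsilon\|\mathcal X\|_m,$$
because $J(\theta)=J(T)-\epsilon J(L)$.

Taking $\epsilon=0$ gives part 2. If $\alpha$ is positive, compactness gives $\alpha\ge2\epsilon\omega$ for some $\epsilon>0$, which does not depend on the test configuration. This gives part 1. ∎

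## Appendix. Two variant formulations

Nothing here is used above. We check that two other formulations in [De] follow from the one just proved.

**A. The componentwise form of the norm.** Write $[\mathcal X_0]=\sum m_jZ_j$. Let $a_{0,j}$ and $b_{0,j}$ be $m_j$ times the leading dimension and weight coefficients of $Z_j$. Leading coefficients are additive on cycles, so $\sum b_{0,j}=b_0$. Let $k\mu_j$ be the least weight on $H^0(Z_j,\mathcal L^k)$ for large $k$. In [De, Definition 2.5] the minimum norm is also described as $\sum_j(b_{0,j}-\mu_ja_{0,j})$. The theorem holds for this quantity too, because
$$\sum_j(b_{0,j}-\mu_ja_{0,j})\le J(L). \tag{9}$$

To prove (9), write $Y_0=\sum m_EE$. The identification over $t\neq0$ gives $\bar{\mathcal L}=p^*L+\sum c_EE$ for some integers $c_E$. By (5) and (6),
$$J(L)=b_0-\frac1{n!}\sum_Ec_E\,(\bar{\mathcal L}^n\cdot E).$$
Components contracted by $q$ contribute zero.

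If $q(E)=Z_j$, then $\bar{\mathcal L}^n\cdot E>0$. The $\sigma_i$ span $H^0(Z_j,\mathcal L^k)$ for large $k$, so some $\sigma_i$ of weight $k\mu_j$ is nonzero on $Z_j$. For this section,
$$0=\operatorname{ord}_E\sigma_i=-k\mu_jm_E+\operatorname{ord}_E(p^*s_i)+kc_E,$$
so $c_E\le\mu_jm_E$. Summing over $E$ and using $q_*[Y_0]=[\mathcal X_0]$ gives (9).

**B. Ample $T$ with $\alpha$ only semipositive.** The restatement of part 1 in [De, §2.2] assumes that $T$ is ample, although its proof there uses $\alpha>0$, as does the statement in the introduction. A standard perturbation reduces the case of ample $T$ and $\alpha\ge0$ to the case $\alpha>0$.

Let $\mathcal P$ be the linearisation at $u=0$ of $u\mapsto S(\omega_u)-\Lambda_{\omega_u}\alpha$, where $\omega_u=\omega+dd^cu$. Its leading term is minus the square of the Laplacian, so it is elliptic of index zero. Its image consists of functions of mean zero, because $\omega$ is a solution and the average of the twisted scalar curvature is topological. Integration by parts gives
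$$-\int_Xu\,\mathcal Pu\,dV=\int_X\bigl(|\bar\partial\xi_u|^2+|\xi_u|_\alpha^2\bigr)dV,\qquad\xi_u=\operatorname{grad}^{1,0}u .$$
See [Ha, §2]; that computation uses only the equation and $d\alpha=0$.

Since $\int\alpha^n>0$, the form $\alpha$ is positive on a nonempty open set. If $\mathcal Pu=0$, then $\xi_u$ is holomorphic and vanishes on that set, so $u$ is constant. Thus $\mathcal P:C^{4,1/2}/\mathbb R\to C^{0,1/2}/\mathbb R$ is invertible.

Choose a Kähler form $\alpha'\in[\alpha]$. For small $s>0$, the implicit function theorem and elliptic regularity give a twisted cscK metric in $c_1(L)$ for the positive form $(1-s)\alpha+s\alpha'$. Part 1 applies to this metric.

## References

[BB] R. Berman, B. Berndtsson, *Convexity of the K-energy on the space of Kähler metrics and uniqueness of extremal metrics*, J. Amer. Math. Soc. 30 (2017).

[BDL] R. Berman, T. Darvas, C. H. Lu, *Regularity of weak minimizers of the K-energy and applications to properness and K-stability*, Ann. Sci. Éc. Norm. Supér. 53 (2020).

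[BHJ1] S. Boucksom, T. Hisamoto, M. Jonsson, *Uniform K-stability, Duistermaat–Heckman measures and singularities of pairs*, Ann. Inst. Fourier 67 (2017).

[BHJ2] S. Boucksom, T. Hisamoto, M. Jonsson, *Uniform K-stability and asymptotics of energy functionals in Kähler geometry*, J. Eur. Math. Soc. 21 (2019); with errata, arXiv:1603.01026.

[Bm] R. Berman, *Bergman kernels and local holomorphic Morse inequalities*, Math. Z. 248 (2004).

[Bn] B. Berndtsson, *Bergman kernels related to Hermitian line bundles over compact complex manifolds*, Contemp. Math. 332 (2003).

[De] R. Dervan, *Uniform stability of twisted constant scalar curvature Kähler metrics*, Int. Math. Res. Not. (2016); arXiv:1412.0648.

[DK] R. Dervan, J. Keller, *A finite dimensional approach to Donaldson's J-flow*, arXiv:1507.03461.

[Do] S. K. Donaldson, *Lower bounds on the Calabi functional*, J. Differential Geom. 70 (2005).

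[DR] R. Dervan, J. Ross, *K-stability for Kähler manifolds*, Math. Res. Lett. 24 (2017); arXiv:1602.08983.

[DZ] T. Darvas, K. Zhang, *A YTD correspondence for constant scalar curvature metrics*, arXiv:2509.15173.

[Ha] Y. Hashimoto, *Existence of twisted constant scalar curvature Kähler metrics with a large twist*, arXiv:1508.00513.

[LS] M. Lejmi, G. Székelyhidi, *The J-flow and stability*, Adv. Math. 274 (2015).

[Lu] Z. Lu, *On the lower order terms of the asymptotic expansion of Tian–Yau–Zelditch*, Amer. J. Math. 122 (2000).

[MM] X. Ma, G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Birkhäuser, 2007.

[SD] Z. Sjöström Dyrefelt, *K-semistability of cscK manifolds with transcendental cohomology class*, J. Geom. Anal. 28 (2018).

[St] J. Stoppa, *Twisted cscK metrics and Kähler slope stability*, arXiv:0804.0414.

[Ti] G. Tian, *On a set of polarized Kähler metrics on algebraic manifolds*, J. Differential Geom. 32 (1990).

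[Tr] A. Trusiani, *A solution to the Yau–Tian–Donaldson conjecture through special Fujita approximations*, arXiv:2605.30063.

[WN] D. Witt Nyström, *Test configurations and Okounkov bodies*, Compos. Math. 148 (2012).

[Ze] S. Zelditch, *Szegő kernels and a theorem of Tian*, Int. Math. Res. Not. (1998).
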